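\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{cite}
\usepackage{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The RBK cluster system without finite mass condition]{The Redner--ben-Avraham--Kahng cluster system without finite mass condition on the initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Global mild solutions to the Redner--ben-Avraham--Kahng cluster system are constructed for summable initial data with possibly infinite mass. The condition imposed on the data follows from the finiteness of the mass, whatever the kinetic coefficients. For a wide class of coefficients, which contains $i^\alpha j^\beta+i^\beta j^\alpha$ for all real $\alpha$ and $\beta$, it is also necessary, even for local existence. The construction rests on a moment whose weight evolves with the solution. Uniqueness of classical solutions with finite mass is also shown to fail for some coefficients bounded by a multiple of $(ij)^\gamma$, for each $\gamma>1/2$, so that the known uniqueness threshold is optimal.
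\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the range of initial data for which the `cluster eating' system of Redner, ben-Avraham, and Kahng \cite{RbAK1987, dCPS2012} can be solved. In this model, a cluster $P_i$ carries $i\ge 1$ active sites, and two clusters react according to $P_i+P_j\to P_{|i-j|}$, both disappearing if $i=j$. The densities $f_i=f_i(t)\ge 0$ solve
\begin{subequations}\label{rbak}
\begin{align}
\frac{\rd f_i}{\rd t} & = \sum_{j=1}^\infty a_{i+j,j} f_{i+j} f_j - \sum_{j=1}^\infty a_{i,j} f_i f_j\,, \qquad i\ge 1\,, \label{rbak1}\\
f_i(0) & = f_i^{in}\,, \qquad i\ge 1\,,
\end{align}
\end{subequations}
and the kinetic coefficients are assumed throughout to satisfy
\begin{equation}
a_{i,j}=a_{j,i}\ge 0\,, \qquad i,j\ge 1\,. \label{a}
\end{equation}
For $\mu\ge 0$, we write $\|z\|_\mu:=\sum_{i\ge 1} i^\mu |z_i|$ and let $X_{\mu,+}$ be the set of non-negative sequences $z$ with $\|z\|_\mu<\infty$. Thus $\|f\|_0$ is the total number of clusters and $\|f\|_1$ is their mass. We also set $j\wedge k:=\min\{j,k\}$, $j\vee k:=\max\{j,k\}$, and $x_+:=x\vee 0$. Sequences indexed by the cluster size are extended by zero to non-positive indices.

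The existence theory for~\eqref{rbak} has so far been developed for $f^{in}\in X_{1,+}$. Da Costa, Pinto, and Sasportes \cite[Theorem~3.1]{dCPS2012} treat coefficients with $a_{i,j}\le Kij$, and Verma \cite{Ver2023} those with
\begin{equation}
r_i r_j\le a_{i,j}\le K r_i r_j\,, \qquad i,j\ge 1\,, \label{prod}
\end{equation}
where $r_i\ge Ri$ for some $R>0$. The most general result we know of is due to Lauren\c{c}ot \cite[Theorem~1.2]{Lau2025}: under~\eqref{a} alone, each $f^{in}\in X_{1,+}$ gives rise to a global mild solution such that
\begin{equation}
\|f(t)\|_1+\int_0^t \sum_{j,k\ge 1} (j\wedge k)\, a_{j,k} f_j f_k\ \rd s=\|f^{in}\|_1\,, \qquad t\ge 0\,. \label{mass}
\end{equation}
There, the tails of the series in~\eqref{rbak1} are estimated by the tails of the initial mass, a bound which is void when $\|f^{in}\|_1=\infty$.

We shall replace the finiteness of the mass by a weaker condition, still allowing arbitrary coefficients, and prove that this condition is also necessary for the usual families of coefficients. The notion of solution is that of \cite{Lau2025}, with a bound on the number of clusters in place of a bound on the mass.

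\begin{definition}\label{defms}
Let $f^{in}\in X_{0,+}$ and $T\in(0,\infty]$. A mild solution to~\eqref{rbak} on $[0,T)$ is a sequence $f=(f_i)_{i\ge 1}$ of non-negative continuous functions on $[0,T)$ with $\sup_{[0,T)}\|f\|_0<\infty$ such that, for all $i\ge 1$ and $t\in(0,T)$, both series in~\eqref{rbak1} belong to $L^1((0,t))$ and
\begin{equation}
f_i(t)=f_i^{in}+\int_0^t \Big(\sum_{j=1}^\infty a_{i+j,j} f_{i+j} f_j-\sum_{j=1}^\infty a_{i,j} f_i f_j\Big)\ \rd s\,. \label{mild}
\end{equation}
It is global if $T=\infty$. It is classical if $\sum_j a_{i+j,j}f_{i+j}f_j$ and $\sum_j a_{i,j}f_j$ are continuous on $[0,T)$ for all $i\ge 1$, in which case $f_i\in C^1([0,T))$.
\end{definition}

The only obstacle to existence in $X_{0,+}$ turns out to be the consumption of clusters of a fixed size $i$ by very large ones. We measure it with two sequences.

\begin{definition}\label{defadm}
Let $i\ge 1$. A pair $(w,\rho)$ of non-decreasing sequences with $w_1>0$ and $\rho_1\ge 0$ is $i$-admissible if
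\begin{subequations}
\begin{align}
w_j & \ge \min\{1+w_{j-1},\,a_{i,j}\}\,, \qquad j\ge 1\,, \label{adm1}\\
\rho_{j\wedge k}\, w_k\, a_{i,j} & \le w_{j\wedge k}\, a_{j,k}\,, \qquad j,k\ge 1\,. \label{adm2}
\end{align}
\end{subequations}
\end{definition}

Roughly speaking, $w_j$ bounds the number of clusters $P_i$ that one cluster $P_j$ can eat in unit time, which is limited both by its size and by its reaction rate. The sequence $\rho$ records how much faster large clusters react with each other than with $P_i$. Observe that $w_j=j$ and $\rho_j=0$ always form an $i$-admissible pair.

\begin{theorem}\label{thm1}
Assume~\eqref{a} and let $f^{in}\in X_{0,+}$. Suppose that, for each $i\ge 1$, there is an $i$-admissible pair $(w,\rho)$ such that
\begin{equation}
\sum_{j=1}^\infty W_j^\eps f_j^{in}<\infty \;\;\text{ for all }\eps>0\,, \qquad\text{where }\; W_j^\eps:=\max_{1\le l\le j}\big\{w_l e^{-\eps\rho_l}\big\}\,. \label{H}
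\end{equation}
Then~\eqref{rbak} has a global mild solution $f$ such that, for every non-negative and non-decreasing sequence $(\vartheta_j)_{j\ge 1}$ and every $t\ge 0$,
\begin{equation}
\sum_{j=1}^\infty \vartheta_j f_j(t)+\int_0^t \sum_{j,k\ge 1}(\vartheta_j-\vartheta_{j-k})\, a_{j,k} f_j f_k\ \rd s=\sum_{j=1}^\infty \vartheta_j f_j^{in}\,, \label{id}
\end{equation}
the two sides being possibly infinite.
\end{theorem}

Theorem~\ref{thm1} contains \cite[Theorem~1.2]{Lau2025}. Indeed, for $w_j=j$ and $\rho_j=0$, condition~\eqref{H} reads $f^{in}\in X_{1,+}$, and~\eqref{id} with $\vartheta_j=j$ is~\eqref{mass}. The weighted tail bounds stated in that theorem follow from~\eqref{id} with weights vanishing below a given size. Other admissible pairs give the following result.

\begin{corollary}\label{cor1}
Assume~\eqref{a} and let $f^{in}\in X_{0,+}$. The conclusion of Theorem~\ref{thm1} holds in each of the following cases:
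\begin{itemize}
\item[(a)] $\displaystyle\sum_{j=1}^\infty \min\Big\{j,\max_{1\le k\le j}a_{i,k}\Big\} f_j^{in}<\infty$ for each $i\ge 1$;
\item[(b)] the coefficients satisfy~\eqref{prod} for a positive sequence $(r_j)_{j\ge 1}$ which is either non-decreasing or such that $r_j\ge Rj$ for some $R>0$.
\end{itemize}
\end{corollary}

In particular, all of $X_{0,+}$ is allowed in case~(b), and also whenever $\sup_j a_{i,j}<\infty$ for each $i$, however fast this supremum grows with $i$. The exponential factor in~\eqref{H} is not an artefact of the proof, since it also appears in a necessary condition.

\begin{theorem}\label{thm2}
Assume~\eqref{a} and let $f^{in}\in X_{0,+}$ and $i\ge 1$ be such that $f_i^{in}>0$. Consider $K>0$ and non-negative sequences $w$ and $\rho$, the latter being non-decreasing, such that
\begin{equation}
w_{j+k}\le w_j+w_k\,, \quad w_j\le K(1+a_{i,j})\,, \quad a_{j,k}\le \rho_k(1+a_{i,j})\,, \qquad 1\le k\le j\,. \label{nec}
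\end{equation}
If~\eqref{rbak} has a mild solution on $[0,T)$ for some $T>0$, then
\begin{equation*}
\sum_{j=1}^\infty w_j e^{-\eps\rho_j} f_j^{in}<\infty \;\;\text{ for all }\eps>0\,.
\end{equation*}
\end{theorem}

We do not claim that~\eqref{H} is necessary for arbitrary coefficients. The two theorems do match when $a_{j,k}$ is comparable to a function of the smaller size times a function of the larger size, under some monotonicity assumptions.

\begin{corollary}\label{cor2}
Assume~\eqref{a} and that there are $K\ge 1$ and positive sequences $r$ and $b$ such that
\begin{equation}
K^{-1} r_k b_j\le a_{j,k}\le K r_k b_j\,, \qquad 1\le k\le j\,, \label{rb}
\end{equation}
where $(b_j)$ is non-decreasing and $(b_j/j)$ is monotone. Set $\omega_j^\eps:=\min\{j,b_j\}e^{-\eps r_j}$. Suppose either that $r$ is bounded, or that $r$ is non-decreasing and $(\omega_j^\eps)_{j\ge 1}$ is eventually monotone for each $\eps>0$. Then, for $f^{in}\in X_{0,+}$, the following statements are equivalent:
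\begin{itemize}
\item[(i)] \eqref{rbak} has a global mild solution satisfying~\eqref{id};
\item[(ii)] \eqref{rbak} has a mild solution on $[0,T)$ for some $T>0$;
\item[(iii)] $\sum_{j\ge 1}\omega_j^\eps f_j^{in}<\infty$ for all $\eps>0$.
\end{itemize}
\end{corollary}

No upper bound on the growth of $r$ or $b$ is involved. For $a_{i,j}=i^\alpha j^\beta+i^\beta j^\alpha$ with $\alpha\le\beta$, we apply Corollary~\ref{cor2} with $r_k=k^\alpha$ and $b_j=j^\beta$ if $\beta>0$, and Corollary~\ref{cor1}~(a) if $\beta\le 0$. This settles the existence question in $X_{0,+}$:
\begin{itemize}
\item if $\alpha>0$ or $\beta\le 0$, there is a global mild solution for every $f^{in}\in X_{0,+}$;
\item if $\alpha\le 0<\beta$, there is a mild solution, local or global, if and only if $f^{in}\in X_{\beta\wedge 1,+}$.
\end{itemize}
The case $a_{i,j}=i+j$ shows that $X_{1,+}$ is the largest subset of $X_{0,+}$ on which existence holds for all coefficients at once. Any weaker assumption on $f^{in}$ must therefore depend on the coefficients, as~\eqref{H} does. The passage from one regime to the other takes place on a logarithmic scale. For $a_{i,j}=(i+j)[\ln(1+(i\wedge j))]^\kappa$, the set of initial data in $X_{0,+}$ for which a mild solution exists is $X_{1,+}$ if $\kappa=0$, $\bigcap_{0\le\mu<1}X_{\mu,+}$ if $\kappa=1$, and $X_{0,+}$ if $\kappa>1$.

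Our last result shows that uniqueness cannot be added to the conclusion of Theorem~\ref{thm1}, even when the mass is finite.

\begin{theorem}\label{thm3}
Let $0\le\sigma<\lambda$. There are $K>0$, coefficients satisfying~\eqref{a} and $a_{i,j}\le K(i\wedge j)^\lambda$, and $f^{in}\in X_{\sigma,+}$ for which~\eqref{rbak} has two distinct global classical solutions, both satisfying~\eqref{id}.
\end{theorem}

Solutions with finite and non-increasing mass are unique when $a_{i,j}\le K(ij)^{1/2}$ \cite[Proposition~5.1]{dCPS2012}, and it is left open in \cite[Section~5]{dCPS2012} whether this condition can be significantly relaxed. By Theorem~\ref{thm3} with $\sigma=1$, the exponent $1/2$ cannot be increased. Likewise, when $a_{i,j}\le A_iA_j$ with $(A_i)$ non-decreasing and $A_1\ge 1$, uniqueness is obtained in \cite[Theorem~1.4]{Lau2025} for $f^{in}\in X_{1,+}$ with $\sum_i A_i^2f_i^{in}<\infty$, among classical solutions for which this moment does not exceed its initial value. Taking $\sigma=1$, $\lambda$ close to $1$, and $A_i$ proportional to $i^{\lambda/2}$, we see that $A_i^2$ cannot be replaced by $A_i^q$ for any $q<2$.

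Several of these questions have counterparts for Smoluchowski's coagulation equation, for which data with infinite mass are considered in \cite{Nor1999, NoZa2011}. The use of reactions between large clusters to control tails for coefficients such as~\eqref{prod} is found in \cite{Lau1999} for that equation and in \cite{Ver2023} for~\eqref{rbak}. Non-existence caused by a non-integrable loss rate is also a known mechanism for coagulation \cite{BaCa1990, CadC1992}, and an example of non-uniqueness is due to Norris \cite[Section~3]{Nor1999}.

Theorem~\ref{thm1} and Corollary~\ref{cor1} are proved in Section~\ref{sec.2}. The truncation and compactness scheme is that of \cite{BaCa1990, dCPS2012, Lau2025}, and Lemma~\ref{lem2} refines the idea of \cite[Lemma~2.3]{Lau2025} of bounding reaction terms by the dissipation of tails. The new ingredient is Lemma~\ref{lem3}. It states that, by the time large clusters have eaten a small fraction of the clusters $P_i$, their own $w$-moment has become small, even though it may be infinite initially. Section~\ref{sec.3} contains the proofs of Theorem~\ref{thm2} and Corollary~\ref{cor2}. Theorem~\ref{thm3} is proved in Section~\ref{sec.4}. We borrow from \cite{Nor1999} the idea of an infinite chain of ever faster levels, each inhibiting the one below, whose even and odd truncations have different limits. The chain itself is different and is built on the catalytic reaction $P_d+P_{2d}\to P_d$.

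\section{Mild solutions: existence}\label{sec.2}

Let $f^{in}\in X_{0,+}$. For $n\ge 3$, we consider the truncated system
\begin{equation}
\frac{\rd f_i^n}{\rd t}=\sum_{j=1}^{n-i}a_{i+j,j}f_{i+j}^n f_j^n-\sum_{j=1}^n a_{i,j}f_i^n f_j^n\,, \qquad f_i^n(0)=f_i^{in}\,, \qquad 1\le i\le n\,, \label{rbakf}
\end{equation}
and we set $f_i^n:=0$ for $i>n$ and $Q_{j,k}^n:=a_{j,k}f_j^nf_k^n$. All sums involving $f^n$ thus have finitely many non-zero terms. With our convention that $\vartheta_l=0$ for $l\le 0$, \cite[Proposition~2.3]{dCPS2012} provides the following result.

\begin{proposition}\label{prop1}
The system~\eqref{rbakf} has a unique solution in $C^1([0,\infty),[0,\infty)^n)$ and, for any real sequence $(\vartheta_j)_{j\ge 1}$,
\begin{equation}
\sum_{j\ge 1}\vartheta_j\frac{\rd f_j^n}{\rd t}=-\sum_{j,k\ge 1}(\vartheta_j-\vartheta_{j-k})Q_{j,k}^n\,. \label{p1}
\end{equation}
\end{proposition}

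\subsection{Compactness}

We begin with estimates which require nothing beyond~\eqref{a}; compare \cite[Corollary~2.2]{Lau2025}.

\begin{lemma}\label{lem1}
If $(\vartheta_j)_{j\ge 1}$ is non-negative and non-decreasing, then
\begin{equation}
\sum_{j\ge 1}\vartheta_j\frac{\rd f_j^n}{\rd t}\le-\frac12\sum_{j,k\ge 1}\vartheta_{j\wedge k}Q_{j,k}^n\,. \label{e0}
\end{equation}
Moreover, for $m\ge 1$ and $0\le\tau\le t$,
\begin{subequations}
\begin{align}
\sum_{j\ge m}\vartheta_j f_j^n(t) & \le \sum_{j\ge m}\vartheta_j f_j^n(\tau)\,, \label{e1}\\
\int_0^t\sum_{j,k\ge m}Q_{j,k}^n\ \rd s & \le 2\sum_{j\ge m}f_j^{in}\,, \label{e2}\\
\int_\tau^t\sum_{k\ge 1}Q_{m,k}^n\ \rd s & \le \sum_{j\ge m}f_j^n(\tau)\,. \label{e3}
\end{align}
\end{subequations}
In particular, $f_i^n(t)\le\|f^n(t)\|_0\le\|f^{in}\|_0$ for all $i\ge 1$ and $t\ge 0$.
\end{lemma}

\begin{proof}
All terms of the double sum in~\eqref{p1} are non-negative. Keeping those with $k\ge j$ and using the symmetry of $Q^n$ gives~\eqref{e0}. We obtain~\eqref{e1} and~\eqref{e2} by applying~\eqref{e0} to the sequences $(\vartheta_j\mathbf{1}_{j\ge m})$ and $(\mathbf{1}_{j\ge m})$, respectively. For~\eqref{e3}, we use~\eqref{p1} with the sequence $(\mathbf{1}_{j\ge m})$ and keep only the terms with $j=m$.
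\end{proof}

In the next two lemmas, $i\ge 1$ is fixed and $(w,\rho)$ is an $i$-admissible pair. The first one bounds what large clusters can eat after a given time.

\begin{lemma}\label{lem2}
For $n\ge 3$, $m\ge 1$, and $0\le\tau\le t$,
\begin{equation*}
\int_\tau^t\sum_{j\ge m}Q_{i,j}^n\ \rd s\le\big(1+t\|f^{in}\|_0\big)\sum_{j\ge m}w_jf_j^n(\tau)\,.
\end{equation*}
\end{lemma}

\begin{proof}
By~\eqref{adm1}, for each $j\ge 1$, either $a_{i,j}\le w_j$ or $w_j-w_{j-1}\ge 1$. In both cases,
\begin{equation*}
Q_{i,j}^n\le\|f^{in}\|_0\,w_jf_j^n+(w_j-w_{j-1})Q_{j,i}^n\,.
\end{equation*}
We sum over $j\ge m$ and integrate over $(\tau,t)$. By~\eqref{e1}, the first term contributes at most $t\|f^{in}\|_0\sum_{j\ge m}w_jf_j^n(\tau)$. By~\eqref{e3}, the second one contributes at most
\begin{equation*}
\sum_{j\ge m}(w_j-w_{j-1})\sum_{k\ge j}f_k^n(\tau)=\sum_{k\ge m}(w_k-w_{m-1})f_k^n(\tau)\le\sum_{k\ge m}w_kf_k^n(\tau)\,. \qedhere
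\end{equation*}
\end{proof}

For $\tau=0$, the bound in Lemma~\ref{lem2} need not be uniform in $n$. We therefore look for a better starting time, with the help of the clock
\begin{equation*}
\Lambda_m^n(t):=\frac12\int_0^t\sum_{j\ge m}a_{i,j}f_j^n(s)\ \rd s\,, \qquad t\ge 0\,.
\end{equation*}

\begin{lemma}\label{lem3}
Let $n\ge 3$, $\eps>0$, and $m\ge 1$ with $\rho_m>0$. If $\Lambda_m^n(\tau)=2\eps$ for some $\tau>0$, then
\begin{equation*}
\sum_{j\ge m}w_jf_j^n(\tau)\le\frac{1}{\eps\rho_m}\sum_{j\ge m}W_j^\eps f_j^{in}\,.
\end{equation*}
\end{lemma}

\begin{proof}
For $j\ge m$ and $x\in\mathbb{R}$, define
\begin{equation*}
\psi_j(x):=\max_{m\le l\le j}\big\{w_le^{-\rho_l(\eps-x)_+}\big\}\,, \qquad \vartheta_j(x):=\int_0^\infty\psi_j(x-h)\ \rd h\,,
\end{equation*}
and set $\vartheta_j:=0$ for $j<m$. Since $\rho_m>0$, the integral converges, and $\vartheta_j\in C^1(\mathbb{R})$ with $\vartheta_j'=\psi_j$ for $j\ge m$. For each $x$, the sequence $(\vartheta_j(x))_{j\ge 1}$ is non-negative and non-decreasing.

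Let $j\ge m$. We have $\psi_j(-h)\le e^{-\rho_mh}W_j^\eps$ for $h\ge 0$ and $\psi_j=w_j$ on $[\eps,\infty)$, so that
\begin{equation}
\vartheta_j(0)\le\frac{W_j^\eps}{\rho_m}\,, \qquad \vartheta_j(2\eps)\ge\eps w_j\,. \label{k1}
\end{equation}
Next, since $(\eps-x+h)_+\le(\eps-x)_++h$ and $\rho_l\le\rho_j$ for $l\le j$, there holds $\psi_j(x-h)\ge e^{-\rho_jh}\psi_j(x)$ for $h\ge 0$. Integrating with respect to $h$ gives
\begin{equation}
\psi_j\le\rho_j\vartheta_j\,. \label{k2}
\end{equation}
Finally, the monotonicity of $w$ and $\rho$ implies that
\begin{equation}
\frac{\psi_{j+1}(x)}{w_{j+1}}=\max\Big\{\frac{\psi_j(x)}{w_{j+1}}\,,\,e^{-\rho_{j+1}(\eps-x)_+}\Big\}\le\frac{\psi_j(x)}{w_j}\,. \label{k3}
\end{equation}
For $j,k\ge m$, we use successively~\eqref{k3}, \eqref{k2}, and~\eqref{adm2} to find
\begin{equation}
a_{i,j}\psi_k\le\frac{w_ka_{i,j}}{w_{j\wedge k}}\,\psi_{j\wedge k}\le\frac{\rho_{j\wedge k}w_ka_{i,j}}{w_{j\wedge k}}\,\vartheta_{j\wedge k}\le a_{j,k}\vartheta_{j\wedge k}\,. \label{k4}
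\end{equation}

Now let $Y(t):=\sum_{k\ge m}\vartheta_k(\Lambda_m^n(t))f_k^n(t)$. By the chain rule, \eqref{e0}, and~\eqref{k4},
\begin{equation*}
\frac{\rd Y}{\rd t}\le\frac12\sum_{j,k\ge m}\big[a_{i,j}\psi_k(\Lambda_m^n)-a_{j,k}\vartheta_{j\wedge k}(\Lambda_m^n)\big]f_j^nf_k^n\le 0\,.
\end{equation*}
Hence $Y(\tau)\le Y(0)$, and the claim follows from~\eqref{k1}.
\end{proof}

Combining the two lemmas gives a uniform control on all reactions involving a large cluster.

\begin{proposition}\label{prop2}
Under the assumptions of Theorem~\ref{thm1}, for every $t>0$,
\begin{equation}
\lim_{m\to\infty}\ \sup_{n\ge 3}\int_0^t\sum_{j\vee k\ge m}Q_{j,k}^n\ \rd s=0\,. \label{tight}
\end{equation}
\end{proposition}

\begin{proof}
We first fix $i\ge 1$ and prove that
\begin{equation}
\lim_{m\to\infty}S_{i,m}=0\,, \qquad\text{where }\; S_{i,m}:=\sup_{n\ge 3}\int_0^t\sum_{j\ge m}Q_{i,j}^n\ \rd s\,. \label{row}
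\end{equation}
Let $(w,\rho)$ be an $i$-admissible pair satisfying~\eqref{H}. If $\rho\equiv 0$, then $W^\eps=w$, and~\eqref{row} follows from Lemma~\ref{lem2} with $\tau=0$.

Otherwise, there is $m_0$ with $\rho_{m_0}>0$. Let $\eps>0$, $m\ge m_0$, and $n\ge 3$, and note that
\begin{equation*}
\int_0^\tau\sum_{j\ge m}Q_{i,j}^n\ \rd s\le 2\|f^{in}\|_0\,\Lambda_m^n(\tau)\,, \qquad \tau\ge 0\,.
\end{equation*}
If $\Lambda_m^n(t)\le 2\eps$, we use this bound with $\tau=t$. If not, we use it at a time $\tau\in(0,t)$ such that $\Lambda_m^n(\tau)=2\eps$, and we estimate the integral over $(\tau,t)$ by Lemmas~\ref{lem2} and~\ref{lem3}. Altogether,
\begin{equation*}
S_{i,m}\le 4\eps\|f^{in}\|_0+\frac{1+t\|f^{in}\|_0}{\eps\rho_{m_0}}\sum_{j\ge m}W_j^\eps f_j^{in}\,.
\end{equation*}
In view of~\eqref{H}, letting first $m\to\infty$ and then $\eps\to 0$ proves~\eqref{row}.

Next, for $m\ge p\ge 2$, the symmetry of $Q^n$ and~\eqref{e2} give
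\begin{equation*}
\int_0^t\sum_{j\vee k\ge m}Q_{j,k}^n\ \rd s\le\int_0^t\sum_{j,k\ge p}Q_{j,k}^n\ \rd s+2\sum_{i=1}^{p-1}S_{i,m}\le 2\sum_{j\ge p}f_j^{in}+2\sum_{i=1}^{p-1}S_{i,m}\,.
\end{equation*}
We let $m\to\infty$ and then $p\to\infty$ to obtain~\eqref{tight}.
\end{proof}

\subsection{Convergence}

Theorem~\ref{thm1} is a consequence of the following more precise statement, which is needed again in Section~\ref{sec.4}.

\begin{proposition}\label{prop3}
Under the assumptions of Theorem~\ref{thm1}, any sequence of integers tending to infinity has a subsequence $(n_l)_{l\ge 1}$ such that $\|f^{n_l}(t)-f(t)\|_0\to 0$ for all $t\ge 0$, where $f$ is a global mild solution to~\eqref{rbak} satisfying~\eqref{id}.
\end{proposition}

\begin{proof}
Each $f_i^n$ is bounded by $\|f^{in}\|_0$. By~\eqref{rbakf} and~\eqref{e2} with $m=1$, its total variation on $[0,\infty)$ is at most $4\|f^{in}\|_0$. Helly's theorem and a diagonal extraction provide a subsequence $(n_l)$ and non-negative functions $f_i$ such that $f_i^{n_l}(t)\to f_i(t)$ for all $i\ge 1$ and $t\ge 0$. Since $\sum_{j\ge m}f_j^n(t)\le\sum_{j\ge m}f_j^{in}$ for all $m$ and $n$ by~\eqref{e1}, it follows that
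\begin{equation}
\|f(t)\|_0\le\|f^{in}\|_0\,, \qquad \lim_{l\to\infty}\|f^{n_l}(t)-f(t)\|_0=0\,, \qquad t\ge 0\,. \label{c1}
\end{equation}

Fix $t>0$ and set $Q_{j,k}:=a_{j,k}f_jf_k$. By dominated convergence, $Q_{j,k}^{n_l}\to Q_{j,k}$ in $L^1((0,t))$ for each pair $(j,k)$. By Fatou's lemma, $\int_0^t\sum_{j\vee k\ge m}Q_{j,k}\,\rd s$ does not exceed the supremum in~\eqref{tight}. We split the sums according to whether $j\vee k<m$ or $j\vee k\ge m$ and deduce from Proposition~\ref{prop2} that
\begin{equation}
\sum_{j,k\ge 1}Q_{j,k}\in L^1((0,t))\,, \qquad \lim_{l\to\infty}\int_0^t\sum_{j,k\ge 1}\big|Q_{j,k}^{n_l}-Q_{j,k}\big|\ \rd s=0\,. \label{c2}
\end{equation}

We integrate~\eqref{p1} over $(0,t)$ and pass to the limit with~\eqref{c1} and~\eqref{c2}. This proves~\eqref{id} for every bounded sequence $\vartheta$, monotone or not. The choice $\vartheta_j=\mathbf{1}_{j=i}$ gives~\eqref{mild}, and thus the continuity of $f_i$. Therefore $f$ is a global mild solution.

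Finally, let $\vartheta$ be non-negative and non-decreasing, and apply~\eqref{id} to $(\vartheta_j\wedge M)_{j\ge 1}$ for $M>0$. Both $\vartheta_j\wedge M$ and $(\vartheta_j\wedge M)-(\vartheta_{j-k}\wedge M)$ are non-negative and non-decreasing functions of $M$. The monotone convergence theorem then gives~\eqref{id} for $\vartheta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
Fix $i\ge 1$. In case~(a), set $h_j:=1+\max_{k\le j}a_{i,k}$ and define recursively $w_j:=\min\{1+w_{j-1},h_j\}$, starting from $w_0=0$. Then $w_1=1$ and~\eqref{adm1} holds. Moreover, $w$ is non-decreasing because $w_{j-1}\le h_{j-1}\le h_j$. Thus $(w,0)$ is $i$-admissible, and~\eqref{H} follows from $w_j\le\min\{j,h_j\}$.

In case~(b), we take $w_j=Kr_ir_j$ and $\rho_j=r_j/(Kr_i)$ if $r$ is non-decreasing, and $w_j=j$ and $\rho_j=Rj/(Kr_i)$ if $r_j\ge Rj$. Both choices satisfy~\eqref{adm1} and $\rho_lw_k\le w_lr_k/(Kr_i)$ for $k,l\ge 1$. Hence, by~\eqref{prod},
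\begin{equation*}
\rho_lw_ka_{i,j}\le w_lr_jr_k\le w_la_{j,k}\,, \qquad j,k,l\ge 1\,,
\end{equation*}
which gives~\eqref{adm2}. Since $\rho$ is a positive multiple of $w$, the sequence $W^\eps$ is bounded for each $\eps>0$, and~\eqref{H} holds for all $f^{in}\in X_{0,+}$.
\end{proof}

\begin{remark}
The finiteness of the mass can also be removed from the existence of classical solutions in \cite[Theorem~1.3]{Lau2025}. Suppose that $a_{i,j}\le A_iA_j$ with $(A_j)$ positive and non-decreasing, and that $\sum_jA_jf_j^{in}<\infty$. Theorem~\ref{thm1} applies with $w_j=A_iA_j$ and $\rho=0$, and~\eqref{id} gives $\sum_{j\ge m}A_jf_j(t)\le\sum_{j\ge m}A_jf_j^{in}$. As in \cite[Section~3]{Lau2025}, the series $\sum_ja_{i,j}f_j$ and $\sum_ja_{i+j,j}f_{i+j}f_j$ then converge uniformly on $[0,\infty)$, so that $f$ is classical.
\end{remark}

\section{Mild solutions: non-existence}\label{sec.3}

\begin{proof}[Proof of Theorem~\ref{thm2}]
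Let $f$ be a mild solution on $[0,T)$ and set $Q_{j,k}:=a_{j,k}f_jf_k$. By continuity, there is $t_0\in(0,T)$ such that $f_i\ge f_i^{in}/2>0$ on $[0,t_0]$. Definition~\ref{defms} then ensures that
\begin{equation*}
B:=\sum_{j\ge 1}(1+a_{i,j})f_j\in L^1((0,t_0))\,.
\end{equation*}
For $m\ge 1$, the function $V_m:=\sum_{j=1}^mw_jf_j$ is absolutely continuous on $[0,t_0]$ and, almost everywhere,
\begin{equation*}
\frac{\rd V_m}{\rd t}=\sum_{l=1}^m\sum_{k\ge 1}w_lQ_{l+k,k}-\sum_{j=1}^m\sum_{k\ge 1}w_jQ_{j,k}\ge-\sum_{j=1}^m\sum_{k\ge 1}(w_j-w_{j-k})Q_{j,k}\,,
\end{equation*}
where we have discarded the gain terms with $l+k>m$. The subadditivity of $w$ gives $w_j-w_{j-k}\le w_{j\wedge k}$. Using also the symmetry of $Q$, the last inequality in~\eqref{nec}, and the monotonicity of $\rho$, we find
\begin{equation*}
\frac{\rd V_m}{\rd t}\ge-2\sum_{k=1}^m\sum_{j\ge k}w_ka_{j,k}f_jf_k\ge-2\rho_mBV_m\,.
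\end{equation*}
Since $V_m\le KB$ by~\eqref{nec}, integration leads to
\begin{equation*}
V_m(0)\le KB(t)\exp\Big(2\rho_m\int_0^tB(s)\ \rd s\Big)\,, \qquad t\in(0,t_0)\,.
\end{equation*}

Given $\eps>0$, we choose $t\in(0,t_0)$ such that $B(t)<\infty$ and $4\int_0^tB\,\rd s\le\eps$. Then $V_m(0)\le KB(t)e^{\eps\rho_m/2}$ for all $m\ge 1$. For $x\ge 0$, the set $\{j:\rho_j\le x\}$ is an initial segment of the positive integers, possibly empty or infinite. Consequently,
\begin{equation*}
\sum_{j\,:\,\rho_j\le x}w_jf_j^{in}\le KB(t)e^{\eps x/2}\,, \qquad x\ge 0\,.
\end{equation*}
Multiplying by $\eps e^{-\eps x}$ and integrating over $(0,\infty)$, we end up with $\sum_jw_je^{-\eps\rho_j}f_j^{in}\le 2KB(t)<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
Set $v_j:=b_j$ if $(b_j/j)$ is non-increasing, and $v_j:=j$ otherwise. We have $b_j\le b_1j$ in the first case and $b_j\ge b_1j$ in the second, so that $v_j/\min\{j,b_j\}$ lies between two positive constants. In both cases, $(v_j)$ and $(b_j/v_j)$ are non-decreasing and $(v_j/j)$ is non-increasing. The last property implies that $v$ is subadditive.

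Clearly (i) implies (ii). Assume~(ii). As~(iii) is trivial for $f^{in}=0$, we may pick $i$ with $f_i^{in}>0$. By~\eqref{rb}, there is $C>0$ such that $b_j\le C(1+a_{i,j})$ for all $j\ge 1$. Theorem~\ref{thm2} then applies with $w=v$ and $\rho_k=CK\max_{l\le k}r_l$. Since $\rho$ is either bounded or equal to $CKr$, we obtain~(iii).

Assume now~(iii) and fix $i\ge 1$. By~\eqref{rb}, there is $C\ge 1$ such that $a_{i,j}\le Cb_j$ for all $j\ge 1$. The sequence $w:=Cv$ satisfies~\eqref{adm1}, since $w_j\ge a_{i,j}$ if $v_j=b_j$ for all $j$, and $w_j\ge 1+w_{j-1}$ otherwise. If $r$ is bounded, then~(iii) is condition~\eqref{H} for the pair $(w,0)$. If not, we set $\rho:=r/(CK)$. The monotonicity of $(b_j/v_j)$ gives $w_kb_j\le w_{j\wedge k}b_{j\vee k}$, whence
\begin{equation*}
\rho_{j\wedge k}w_ka_{i,j}\le K^{-1}r_{j\wedge k}w_kb_j\le K^{-1}r_{j\wedge k}b_{j\vee k}w_{j\wedge k}\le w_{j\wedge k}a_{j,k}\,.
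\end{equation*}
Thus $(w,\rho)$ is $i$-admissible. Let $\eps>0$ and $\eta:=\eps/(CK)$. Since $\omega^\eta$ is eventually monotone, there are constants $C_1$ and $C_2$, independent of $j$, such that $W_j^\eps\le C_1\max_{l\le j}\omega_l^\eta\le C_2(1+\omega_j^\eta)$. Therefore~\eqref{H} follows from~(iii) and $f^{in}\in X_{0,+}$, and Theorem~\ref{thm1} gives~(i).
\end{proof}

\section{Classical solutions: non-uniqueness}\label{sec.4}

\begin{proof}[Proof of Theorem~\ref{thm3}]
\emph{Step~1: coefficients and initial condition.} Let $L:=400$ and choose an integer $\theta\ge 5$ such that $\theta^{\lambda-\sigma}\ge 2L$. For $l\ge 1$, set
\begin{equation*}
d_l:=\theta^l\,, \qquad s_l:=4\theta^l+2\theta^{l-1}\,, \qquad c_l:=2^{-l}\theta^{-\sigma l}\,,
\end{equation*}
and note that $2<d_l<2d_l<4d_l<s_l<5d_l\le d_{l+1}$. We define
\begin{equation*}
a_{d_l,2d_l}:=\frac{L^{l+1}}{c_l}\,, \qquad a_{2d_l,4d_l}:=\frac{20L^{l+1}}{c_{l+1}}\,, \qquad a_{4d_l,s_l}:=\frac{L^l}{c_l}\,, \qquad l\ge 1\,,
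\end{equation*}
extend these values by symmetry, and set all other coefficients to zero. The only reactions are thus
\begin{equation*}
P_{d_l}+P_{2d_l}\to P_{d_l}\,, \qquad P_{2d_l}+P_{4d_l}\to P_{2d_l}\,, \qquad P_{4d_l}+P_{s_l}\to P_{2d_{l-1}}\,,
\end{equation*}
with $d_0:=1$. The three coefficients of level $l$ are at most $40L\theta^\sigma(2L\theta^\sigma)^l\le 40L\theta^\sigma d_l^\lambda$. Hence $a_{i,j}\le K(i\wedge j)^\lambda$ with $K:=40L\theta^\sigma$. The initial condition is
\begin{equation*}
f_{d_l}^{in}=f_{4d_l}^{in}:=c_l\,, \qquad f_{s_l}^{in}:=2c_l\,, \qquad l\ge 1\,,
\end{equation*}
its other components being zero. It satisfies $\|f^{in}\|_\sigma\le 4\sum_l(5d_l)^\sigma c_l<\infty$.

For each $i$, the two series in~\eqref{rbak1} have finitely many non-zero coefficients. Every mild solution is therefore classical. Also, the assumptions of Theorem~\ref{thm1} hold with $\rho=0$ and the constant sequence $w_j=1+\max_ka_{i,k}$.

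\smallskip
\emph{Step~2: the truncated system.} Let $N\ge 1$ and $n=s_N$. For $1\le l\le N$, the gain and loss terms for the size $d_l$ cancel, so that $f_{d_l}^n\equiv c_l$. We write
\begin{equation*}
f_{2d_l}^n=c_{l+1}x_l\,, \qquad f_{4d_l}^n=c_lu_l\,, \qquad f_{s_l}^n=c_l(2-p_l)\,, \qquad 1\le l\le N\,,
\end{equation*}
and set $p_{N+1}:=0$. The functions $x_l$, $u_l$, and $2-p_l$ are non-negative, and~\eqref{rbakf} gives
\begin{equation*}
p_l'=L^lu_l(2-p_l)\,, \qquad u_l'=-20L^{l+1}x_lu_l-p_l'\,, \qquad x_l'=p_{l+1}'-L^{l+1}x_l\,,
\end{equation*}
with $p_l(0)=x_l(0)=0$ and $u_l(0)=1$. In particular, $p_l\ge 0$, $u_l\le 1$, and $u_l+p_l$ is non-increasing, so that $p_l\le 1$. Let $y_l(t):=L^{l+1}\int_0^tx_l\,\rd s$. Then $x_l=p_{l+1}-y_l$ and $(u_l+p_l)'=-20u_ly_l'$, and we deduce that
\begin{subequations}
\begin{align}
& y_l'=L^{l+1}(p_{l+1}-y_l)\,, \qquad y_l\le p_{l+1}\,, \label{n1}\\
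& u_l+p_l\ge 1-20y_l\,, \qquad u_l\le e^{-20y_l}\,, \label{n2}\\
& L^lu_l\le p_l'\le 2L^l\,. \label{n3}
\end{align}
\end{subequations}

\smallskip
\emph{Step~3: alternation.} Let us call level $l$ inhibited if $p_l\le 1/40$ on $[0,\infty)$. Consider $1\le l\le N$ and assume that level $l+1$ is inhibited. Then $u_l+p_l\ge 1/2$ by~\eqref{n1} and~\eqref{n2}, and~\eqref{n3} gives $p_l'\ge L^l(1/2-p_l)$. Hence
\begin{equation}
p_l(t)\ge\frac12\big(1-e^{-L^lt}\big)\,, \qquad t\ge 0\,. \label{n4}
\end{equation}
Assume in addition that $l\ge 2$ and set $\tau:=2L^{-l}$. By~\eqref{n1} and~\eqref{n4},
\begin{equation*}
y_{l-1}(\tau)=\int_0^\tau L^le^{-L^l(\tau-s)}p_l(s)\ \rd s\ge\frac{1-3e^{-2}}{2}\ge\frac14\,.
\end{equation*}
Thus $u_{l-1}(\tau)\le e^{-5}\le 1/100$ by~\eqref{n2}, while $p_{l-1}\le 2L^{l-1}\tau=1/100$ on $[0,\tau]$ by~\eqref{n3}. Since $u_{l-1}+p_{l-1}$ is non-increasing, we have $p_{l-1}\le 1/50$ on $[\tau,\infty)$. Therefore level $l-1$ is inhibited.

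Level $N+1$ is inhibited by definition. By downward induction, level $1$ is inhibited when $N$ is even. When $N$ is odd, level $2$ is inhibited and~\eqref{n4} holds for $l=1$. Consequently,
\begin{equation*}
f_{s_1}^{s_N}(1)\ge\Big(2-\frac1{40}\Big)c_1 \;\text{ for $N$ even}\,, \qquad f_{s_1}^{s_N}(1)\le\Big(2-\frac14\Big)c_1 \;\text{ for $N$ odd}\,.
\end{equation*}
We finally apply Proposition~\ref{prop3} to the sequences $(s_{2N})_{N\ge 1}$ and $(s_{2N+1})_{N\ge 1}$. We obtain two global classical solutions with initial condition $f^{in}$, both satisfying~\eqref{id}, whose components of size $s_1$ differ at time $t=1$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BaCa1990}
{\sc J.~M. Ball and J.~Carr}, {\em The discrete coagulation-fragmentation equations: Existence, uniqueness, and density conservation}, J. Statist. Phys., 61 (1990), pp.~203--234.

\bibitem{CadC1992}
{\sc J.~Carr and F.~P. da~Costa}, {\em Instantaneous gelation in coagulation dynamics}, Z. Angew. Math. Phys., 43 (1992), pp.~974--983.

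\bibitem{dCPS2012}
{\sc F.~P. da~Costa, J.~T. Pinto, and R.~Sasportes}, {\em The Redner--Ben-Avraham--Kahng cluster system}, S\~{a}o Paulo J. Math. Sci., 6 (2012), pp.~171--201.

\bibitem{Lau1999}
{\sc Ph.~Lauren\c{c}ot}, {\em Global solutions to the discrete coagulation equations}, Mathematika, 46 (1999), pp.~433--442.

\bibitem{Lau2025}
{\sc Ph.~Lauren\c{c}ot}, {\em The Redner--ben-Avraham--Kahng cluster system without growth condition on the kinetic coefficients}, Port. Math., 82 (2025), pp.~341--356. Statements are numbered as in arXiv:2408.02465.

\bibitem{NoZa2011}
{\sc R.~Normand and L.~Zambotti}, {\em Uniqueness of post-gelation solutions of a class of coagulation equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 28 (2011), pp.~189--215.

\bibitem{Nor1999}
{\sc J.~R. Norris}, {\em Smoluchowski's coagulation equation: uniqueness, nonuniqueness and a hydrodynamic limit for the stochastic coalescent}, Ann. Appl. Probab., 9 (1999), pp.~78--109.

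\bibitem{RbAK1987}
{\sc S.~Redner, D.~ben-Avraham, and B.~Kahng}, {\em Kinetics of `cluster eating'}, J. Phys. A, 20 (1987), pp.~1231--1238.

\bibitem{Ver2023}
{\sc P.~Verma}, {\em Global existence and mass decay analysis of solutions to the discrete Redner--Ben-Avraham--Kahng coagulation model}, 2023. arXiv:2307.08868.

\end{thebibliography}

\end{document}
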